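\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\AAA}{\mathcal A}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lex}{^{\mathrm{lex}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chara}{char}

\begin{document}
\title{The radius of standard graded Hilbert schemes}
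\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of A. Reeves, the radius of a Hilbert scheme of projective space is bounded in terms of the dimension of that space. We decide when the same holds for the schemes which parametrize homogeneous ideals with a given Hilbert function: over an algebraically closed field of any characteristic, their radii are bounded if and only if there are at most three variables. In four variables, the largest radius has order exactly $\sqrt D$, where $D$ bounds the degrees of the generators of the lex-ideal. As a consequence, the Hilbert function strata of the Hilbert schemes of points of $\PP^n$ have bounded radius if and only if $n\le 3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=K[X_1,\dots,X_n]$ be a standard graded polynomial ring over an algebraically closed field. The subschemes of $\PP^{n-1}$ with a given Hilbert polynomial $P$ are parametrized by a Hilbert scheme, which is connected by a theorem of R. Hartshorne \cite{Ha}. In \cite{Re}, A. Reeves made this statement quantitative. She considered the graph whose vertices are the irreducible components, two of them being adjacent when they meet, and proved in characteristic zero that its radius is at most $\deg P+1$; see \cite{Pa} and \cite{Ra} for arbitrary characteristic and for Quot schemes. In particular, the radius is bounded once $n$ is fixed. Recently R. Ramkumar \cite[Thm. H]{Ra} showed that the linear order of this bound is correct, by exhibiting Hilbert schemes of $d$-dimensional subschemes of $\PP^{d+4}$ of radius at least $(d+1)/2$.

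If one fixes the whole Hilbert function $h$, one obtains the {\it standard graded Hilbert scheme} $\HH_h$ of M. Haiman and B. Sturmfels \cite{HaSt}, whose points are the homogeneous ideals $I$ such that $R/I$ has Hilbert function $h$. Every Hilbert scheme of $\PP^{n-1}$ is of this form, and one would like to know which of the classical structure theorems hold in this generality. Connectedness does: K. Pardue \cite{Pa} joined every ideal to its lex-ideal by a sequence of deformations, see also \cite{PeSt}. The smoothness of the lexicographic point, proved for Hilbert schemes of projective space in \cite{ReSt}, does not, as R. Ramkumar and A. Sammartano showed in \cite{RaSa}. Here we address the corresponding question for Reeves' theorem: {\it is the radius of $\HH_h$ bounded in terms of $n$ alone?} For $n\le 2$ the scheme $\HH_h$ is irreducible, cf. \cite{MaSm}. As far as we know, the question was open for every $n\ge 3$; note that in the examples of \cite{Ra} the number of variables grows with the radius.

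We give a complete answer. For $n=3$ the radius is at most $2$ in characteristic zero and at most $5$ in general, see Theorem \ref{three}. For every $n\ge 4$ it is unbounded. This is our main result, Theorem \ref{main}, and it already happens for the Hilbert functions of the Cohen-Macaulay ideals $(X_1^2,X_1X_2,X_2^d)$. More precisely, among the Hilbert functions whose lex-ideal is generated in degrees at most $D$, the largest radius grows at least like $D^{(n-3)/(n-2)}$. For $n=4$ we prove in Theorem \ref{four} an upper bound of the same order. The lower bound comes from an integer invariant which varies by at most one along each component. This general strategy is also behind the slicing criterion of \cite{Ra}; there one counts hyperplane sections, whereas our invariant is a degree, and so it is not limited by $n$. The upper bounds rely on compression, a technique which goes back to Macaulay and was developed for ideals by J. Mermin and I. Peeva \cite{MePe}, \cite{Me}.

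Section 1 collects what we need about incidence graphs and compressions. In Section 2 we show that compressions in two or three variables can be carried out inside a single irreducible component, which settles the case $n=3$. In Section 3 we estimate how many compressions are needed in four variables. The last section contains the lower bound and its consequences, Corollaries \ref{growth} and \ref{tfae}.

\section{Preliminaries}

Throughout, $K$ is algebraically closed of arbitrary characteristic, $\mm=(X_1,\dots,X_n)$, and points of schemes are closed points. Monomials are ordered lexicographically with $X_1>\dots>X_n$, and $\ini(I)$ is the initial ideal of $I$ for this order. By Macaulay's theorem, for any homogeneous ideal $I$ the $\dim_K I_t$ largest monomials of each degree $t$ span an ideal $I\lex$, the {\it lex-ideal} of $I$. For $i<j$, we say that a monomial ideal $I$ is {\it $(i,j)$-stable} if $X_ju\in I$ implies $X_iu\in I$ for every monomial $u$. It is {\it strongly stable} if it is $(i,j)$-stable for all $i<j$.

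\subsection{Chains of components}
Let $\XX$ be a non-empty scheme of finite type over $K$. The {\it radius} $\rad\XX$ is the least $r$ such that some irreducible component is at distance at most $r$ from all the others in the graph described in the introduction. Given distinct points $p,q$, we let $\ell(p,q)$ be the least $r$ for which there are components $C_1,\dots,C_r$ with $p\in C_1$, $q\in C_r$ and $C_i\cap C_{i+1}\neq\emptyset$ for all $i<r$; we set $\ell(p,p)=0$. The function $\ell$ satisfies the triangle inequality. It does not increase under morphisms, because the image of an irreducible set is irreducible.

\begin{lemma}\label{chains}
Let $q$ be a point of $\XX$.

\smallskip
{\bf 1.} If $\ell(p,q)\le r$ for all $p$, then $\rad\XX\le r$.

\smallskip
{\bf 2.} For all $p$, one has $\rad \XX\ge\lfloor \ell(p,q)/2\rfloor$.
\end{lemma}

\begin{proof}
Fix a component $C_0$ through $q$. Any other component $C$ has a point $p$ lying on $C$ only. A chain from $p$ to $q$ starts with $C$ and ends with a component which meets $C_0$, and this proves 1. For 2., passing through a centre of the graph gives $\ell(p,q)\le 2\rad\XX+1$.
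\end{proof}

\subsection{Standard graded Hilbert schemes}
Let $h$ be the Hilbert function of a graded quotient of $R$. By \cite{HaSt}, there is a projective scheme $\HH_h$ which represents the flat families of homogeneous ideals $I$ with $\dim_K(R/I)_t=h(t)$ for all $t$. Each map $I\mapsto I_t$ is a morphism to a Grassmannian and, for $T\gg0$, the map $I\mapsto (I_0,\dots,I_T)$ is a closed embedding. We fix such a $T$; to identify a point of $\HH_h$, it is then enough to look at degrees at most $T$.

Each component of $\HH_h$ is closed and is preserved by the connected group $\GL_n(K)$. Initial ideals are limits under one-parameter subgroups, see \cite[Section 15.8]{Ei}. Hence a component which contains $I$ contains $\ini(gI)$ for all $g\in\GL_n(K)$. In particular it contains a monomial ideal and, if $\chara K=0$, a strongly stable one, since generic initial ideals are then strongly stable \cite[Section 15.9]{Ei}.

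\subsection{Compressions}
Let $\AAA$ be a subset of the variables. A monomial ideal decomposes as $I=\bigoplus_u u\,I(u)$, where $u$ runs over the monomials in the variables outside $\AAA$, and each $I(u)$ is a monomial ideal of $K[\AAA]$. The {\it $\AAA$-compression} of $I$ is
\[
c_\AAA(I)=\bigoplus_u u\,I(u)\lex .
\]
If $u$ divides $v$, then $I(u)\subseteq I(v)$ and so $I(u)\lex\subseteq I(v)\lex$. Thus $c_\AAA(I)$ is an ideal, with the same Hilbert function as $I$. The next lemma is a routine shifting argument.

\begin{lemma}\label{stabilize}
Let $I$ be a monomial ideal.

\smallskip
{\bf 1.} If $I$ is $(i,j)$-stable for all $i<j$, for a fixed $j$, and $\AAA\subseteq\{X_1,\dots,X_{j-1}\}$, then so is $c_\AAA(I)$.

\smallskip
{\bf 2.} There is a sequence of $\binom n2$ compressions, each in two variables, which makes $I$ strongly stable.
\end{lemma}

\begin{proof}
1. Fix $t\ge0$ and a monomial $u$ in $X_{j+1},\dots,X_n$. Consider the span of the monomials $v$ in $X_1,\dots,X_{j-1}$ such that either $\deg v>t$ or $uvX_j^{t-\deg v}\in I$. The hypothesis says exactly that this span is an ideal of $K[X_1,\dots,X_{j-1}]$, for all $u$ and $t$. Compressing $I$ replaces each of these ideals by its $\AAA$-compression, which is again an ideal.

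2. For $k<j$, the $\{X_k,X_j\}$-compression of any monomial ideal is $(k,j)$-stable. We claim that this compression preserves $(i,j)$-stability for $i<j$, $i\ne k$. Let $u$ be a monomial not involving $X_k$ and $X_j$, and let $s\ge1$. Let $\alpha$ and $\alpha'$ be the numbers of monomials outside $I$ of the form $uX_k^bX_j^{s-b}$ and $uX_iX_k^bX_j^{s-1-b}$ respectively. By $(i,j)$-stability, $\alpha'\le\alpha$. After compression, the monomials of these two forms outside the ideal are those with $b<\alpha$ and $b<\alpha'$ respectively, and the claim follows.

Now, for $j=n,n-1,\dots,2$ in this order, compress with respect to $\{X_1,X_j\},\dots,\{X_{j-1},X_j\}$. By the claim and by part 1., the result is strongly stable.
\end{proof}

\section{Compressions as deformations}

In this section we realize compressions by irreducible families of ideals. In two variables we use distractions, which appear in \cite{Ha} and \cite{Pa} and are studied systematically in \cite{BiCoRo}.

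\begin{lemma}\label{twovar}
If $I$ is a monomial ideal and $|\AAA|=2$, then $\ell(I,c_\AAA(I))\le1$.
\end{lemma}

\begin{proof}
Write $\AAA=\{x,y\}$ with $x>y$. Let $p_0,p_1,\dots$ and $q_0,q_1,\dots$ be linear forms in $x,y$ such that $p_a$ and $q_b$ are linearly independent for all $a,b$. Define a linear map $\delta\colon R\to R$ by
\[
\delta(x^ay^bu)=p_0\cdots p_{a-1}\,q_0\cdots q_{b-1}\,u,
\]
where $u$ is a monomial in the other variables. For each monomial $v$, the forms $x\delta(v),y\delta(v)$ span the same space as $\delta(xv),\delta(yv)$. It follows that $\delta$ is surjective, hence bijective, in each degree, and that $\delta(I)$ is an ideal. In degrees at most $T$, the map $\delta$ depends on a point of an open subset of an affine space. Therefore all the ideals $\delta(I)$, and $I$ among them, lie on one component. It suffices to show that $\ini(\delta(I))=c_\AAA(I)$ for a general $\delta$.

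Let $I(u)_t$ be spanned by the monomials $x^{a_i}y^{t-a_i}$, with $a_1<\dots<a_r$. We need the matrix of the coefficients of $x^t,x^{t-1}y,\dots,x^{t-r+1}y^{r-1}$ in their images under $\delta$ to be invertible. Its determinant is a polynomial in the coefficients of the $p_a$ and the $q_b$. To see that this polynomial is not zero, evaluate it at $q_b=x$ for all $b$, $p_a=y$ for $a\in\{a_1,\dots,a_{r-1}\}$, and $p_a=x$ otherwise: the $i$th image becomes $x^{t-i+1}y^{i-1}$. Since there are finitely many pairs $(u,t)$ with $t+\deg u\le T$, we are done.
\end{proof}

In three variables we use points which move independently on a family of lines. The proof combines the description of lexicographic initial ideals of point sets in \cite{CeMu}, of which we reprove the case we need, with the Gale--Ryser theorem \cite{Ga}, \cite{Ry}. The latter states the following. Let $\nu$ and $\mu$ be partitions of the same integer, with $\nu_0+\dots+\nu_k\le\mu_0+\dots+\mu_k$ for all $k$. Then there is a $(0,1)$-matrix whose row sums are the $\nu_a$ and whose column sums are the parts $\mu'_b$ of the conjugate of $\mu$.

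\begin{proposition}\label{threevar}
If $I$ is strongly stable and $|\AAA|=3$, then $\ell(I,c_\AAA(I))\le1$.
\end{proposition}

\begin{proof}
Write $\AAA=\{x,y,z\}$ with $x>y>z$, and fix distinct scalars $c_0,c_1,\dots$ in $K$. Choose scalars $e_{ab}$, for $a,b\ge0$, with $e_{ab}\ne e_{ab'}$ whenever $b\ne b'$, and let $P_{ab}=(c_a:e_{ab}:1)\in\PP^2$.

If a form of degree $t$ vanishes at $P_{ab}$ for all $a\le k$ and $b\le t-a$, then it is divisible by $\prod_{a\le k}(x-c_az)$. Indeed, once the first $a$ factors are removed, we are left with a form of degree $t-a$ which vanishes at $t-a+1$ points of the line $x=c_az$. Taking $k=t$, we see that the $\binom{t+2}2$ points $P_{ab}$ with $a+b\le t$ impose independent conditions on forms of degree $t$.

For a strongly stable ideal $B\subseteq K[x,y,z]$, set
\[
A_t=\{(a,b): a+b\le t,\ x^ay^bz^{t-a-b}\notin B\},
\]
and let $\widetilde B_t$ be the space of forms of degree $t$ which vanish at $P_{ab}$ for all $(a,b)\in A_t$. Then $\dim_K\widetilde B_t=\dim_KB_t$. To see that $\widetilde B=\bigoplus_t\widetilde B_t$ is an ideal, we check that $\widetilde B_t$ vanishes at $P_{ab}$ for $(a,b)\in A_{t+1}$. If $a+b\le t$, then $(a,b)\in A_t$. If $a=t+1$, then $x^t\notin B$, so $B_t=0$ and $\widetilde B_t=0$. In the remaining case $x^ay^{t-a}\notin B$. By strong stability $A_t$ contains all $(a',b')$ with $a'\le a$ and $b'\le t-a'$, so $\widetilde B_t$ vanishes on the whole line $x=c_az$.

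The assignment $B\mapsto\widetilde B$ preserves inclusions, and therefore $\widetilde I=\bigoplus_u u\,\widetilde{I(u)}$ is an ideal of $R$ with the same Hilbert function as $I$. Its graded pieces are kernels of matrices of constant rank, with entries polynomial in the $e_{ab}$. Hence, as the $e_{ab}$ vary, the ideals $\widetilde I$ lie on one component. We show that both $I$ and $c_\AAA(I)$ occur as $\ini(\widetilde I)$.

First take $e_{ab}=c_b$. If $x^ay^bz^{t-a-b}\in B$, then the form
\[
z^{t-a-b}\prod_{s<a}(x-c_sz)\prod_{s<b}(y-c_sz)
\]
vanishes at $P_{a'b'}$ unless $a'\ge a$ and $b'\ge b$, and in that case $(a',b')\notin A_t$. So this form belongs to $\widetilde B$. Its leading monomial is $x^ay^bz^{t-a-b}$, and we get $\ini(\widetilde I)=I$.

Next, fix $B$ and $t$. We have $A_t=\{(a,b):b<\nu_a\}$ for a partition $\nu_0\ge\nu_1\ge\cdots$ with $\nu_a\le t+1-a$ for $a\le t$. Let $\mu$ be the partition attached in the same way to $B\lex$. For $k\le t$,
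\[
\sum_{a\le k}\mu_a=\min\Big\{|A_t|,\ \sum_{a\le k}(t+1-a)\Big\}\ge\sum_{a\le k}\nu_a .
\]
We have $\ini(\widetilde B)_t=(B\lex)_t$ as soon as no non-zero polynomial in the span $W$ of $\{x^ay^b:b<\mu_a\}$ vanishes at all the points $(c_a,e_{ab})$ with $(a,b)\in A_t$. This is the non-vanishing of a determinant, and we exhibit one choice of the $e_{ab}$ for which it holds. Take the matrix given by the Gale--Ryser theorem, and let $e_{a0},\dots,e_{a,\nu_a-1}$ be those $c_b$ for which its $(a,b)$ entry is $1$. Then exactly $\mu'_b$ of our points lie on the line $y=c_b$. Every $f\in W$ can be written as
\[
f=\sum_b f_b(x)\prod_{s<b}(y-c_s),\qquad \deg f_b<\mu'_b .
\]
If $f$ vanishes at the points, restricting to $y=c_0,c_1,\dots$ in turn gives $f_0=f_1=\dots=0$, as required.

Applying this to the finitely many pairs $(I(u),t)$ with $t+\deg u\le T$, we conclude that $\ini(\widetilde I)=c_\AAA(I)$ for general $e_{ab}$.
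\end{proof}

\begin{theorem}\label{three}
Let $n\le3$. Then $\ell(I,I\lex)\le5$ for every homogeneous ideal $I$, and $\rad\HH_h\le5$ for every $h$. If $\chara K=0$, both bounds hold with $2$ in place of $5$.
\end{theorem}

\begin{proof}
A component through $I$ contains a monomial ideal. By Lemmas \ref{stabilize}.2 and \ref{twovar}, there is thus a strongly stable ideal $B$ with $\ell(I,B)\le4$. In characteristic zero we can choose $B$ with $\ell(I,B)\le1$. If $n\le2$ then $B=I\lex$, and if $n=3$ then $\ell(B,I\lex)\le1$ by Proposition \ref{threevar}. The bounds on the radius follow from Lemma \ref{chains}.1.
\end{proof}

\section{An upper bound in four variables}

In this section $R=K[x,y,z,w]$, with $x>y>z>w$. We approach the lex-ideal by repeating the following procedure.

\begin{definition}
A {\it round} consists of the six compressions of Lemma \ref{stabilize}.2, followed by the $\{x,y,z\}$-compression and then by the $\{x,y,w\}$-compression. A monomial ideal is {\it prepared} if it is strongly stable and equal to its $\{x,y,z\}$-compression.
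\end{definition}

By Lemma \ref{stabilize}.1, the first seven steps of a round produce a prepared ideal. In particular, both compressions in three variables are applied to strongly stable ideals. By the previous section, if a round takes $I$ to $I'$, then $\ell(I,I')\le8$.

To measure progress, fix a degree $t$ and an integer $a\ge0$, and set $N=t-a$. For a monomial ideal $I$, consider the sets of monomials of degree $t$
\[
E=E^a=\{v\notin I:\deg_xv>a\},\qquad G=G^a=\{v\in I:\deg_xv\le a\},
\]
and let $m=\min\{|E|,|G|\}$. If $s_a$ is the number of monomials $v$ of degree $t$ with $\deg_xv\le a$, then
\begin{equation}\label{difference}
|G|-|E|=s_a-h(t).
\end{equation}
No compression increases $|E|$: one which does not involve $x$ leaves it unchanged, and one which involves $x$ puts in the ideal the monomials of largest $x$-degree in each block. Thus no compression increases $|G|$ or $m$ either.

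Assume until Theorem \ref{four} that $I$ is prepared and $m>0$. A {\it row of $E$} is a non-empty set consisting of all the elements of $E$ with given $x$-degree and $y$-degree. A {\it row of $G$} is defined in the same way, by fixing the $x$-degree and the $w$-degree. The set $E$ is closed under replacing a factor $z$ by $w$, and $G$ under replacing a factor $z$ by $y$. Hence the $z$-degrees in a row of length $r$ are $0,\dots,r-1$. Let $e_1\ge e_2\ge\cdots$ and $g_1\ge g_2\ge\cdots$ be the lengths of the rows of $E$ and $G$, followed by zeros. Note that $e_i\le N$ and $g_i\le t+1$.

Let $E_c$ and $G_c$ be the numbers of elements of $z$-degree $c$ in $E$ and $G$. The $\{x,y,w\}$-compression replaces $E_c$ by $\max\{0,E_c-G_c\}$. It therefore decreases $m$ by
\begin{equation}\label{gain}
\Gamma=\sum_c\min\{E_c,G_c\}=\sum_i\min\{e_i,g_i\},
\end{equation}
where both sums count the boxes common to the Young diagrams of $(e_i)$ and $(g_i)$.

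\begin{lemma}\label{rows}
With the above notation, the following hold.

\smallskip
{\bf 1.} Rows of $E$ with the same $x$-degree have distinct lengths, and $E$ has at most $3|E|^{2/3}$ rows.

\smallskip
{\bf 2.} If $G$ has $k$ rows, then $g_1\le N+k$ and $g_{\lceil k/4\rceil}\ge\min\{k/4,N/2\}$.
\end{lemma}

\begin{proof}
1. The first assertion holds because $E$ is closed under replacing $y$ by $z$. Label by $(i,b)$ the row of $x$-degree $a+1+i$ and $y$-degree $b$, and take its element of $z$-degree $0$. Replacing $0,1,\dots,b$ factors $y$ by $z$ gives $b+1$ elements of $E$, and different rows give different elements. Thus $\sum(b+1)\le|E|$, the sum being over all rows. Replacing factors $x$ by $z$ gives in the same way $\sum(i+1)\le|E|$. Let $s=\lfloor|E|^{1/3}\rfloor$. There are at most $s^2$ rows with $i+b<s$, and at most $2|E|/(s+2)$ other rows.

2. Since $G$ is closed under replacing $w$ by $z$, the $w$-degrees which occur in $G$ are $0,\dots,q-1$ for some $q\ge1$. Since $E\ne\emptyset$, we have $x^{a+1}w^{N-1}\notin I$. Hence no monomial of $I_t$ is divisible by $w^{N-1}$, and $q<N$.

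Call a row of $G$ {\it full} if it contains every monomial of degree $t$ with the given $x$-degree and $w$-degree. As $I$ is prepared, the rows of a given $w$-degree $l<q$ have consecutive $x$-degrees $a,a-1,\dots$, and all of them are full except possibly the last. So every row has $x$-degree at least $a-k+1$, whence $g_1\le N+k$. Moreover, at least $k-q$ rows are full.

Suppose that $q\ge k/2$. We have $x^ay^{N-q+1}w^{q-1}\in I$, and replacing factors $w$ by $z$ shows that the row of $x$-degree $a$ and $w$-degree $l$ has length at least $q-l$. The values $l<q/2$ thus give at least $k/4$ rows of length at least $k/4$.

Suppose that $q<k/2$, so that more than $k/2$ rows are full. If a row of $w$-degree $l>0$ is full, then so is the row with the same $x$-degree and $w$-degree $l-1$. Hence at least half of the full rows have $l<q/2$, and each of these has length at least $N-l+1\ge N/2$.
\end{proof}

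\begin{proposition}\label{speed}
Let $I$ be prepared and $m>0$.

\smallskip
{\bf 1.} If $|G|\ge|E|$ and $|G|\ge N^2/2$, then $\Gamma\ge m^{5/6}/288$.

\smallskip
{\bf 2.} If all the elements of $E$ have $x$-degree at most $a+2$, then
\[
\Gamma\ge\frac{m^{1/2}}{32}\qquad\text{and}\qquad\Gamma\ge\frac{m^{3/2}}{64(t+1)}.
\]
\end{proposition}

\begin{proof}
Let $k$ be the number of rows of $G$.

1. Here $m=|E|$. By Lemma \ref{rows}.2 we have $|G|\le k(N+k)\le k(\sqrt{2|G|}+k)$, which forces $k\ge\sqrt{|G|}/2$. In particular, $k\ge\sqrt m/2$ and $k\ge N/3$. Let $H=\lceil k/4\rceil$. For $i\le H$ the same lemma gives $g_i\ge N/12\ge e_i/12$. By \eqref{gain} and Lemma \ref{rows}.1,
\[
\Gamma\ge\frac1{12}\sum_{i\le H}e_i\ge\frac m{12}\min\Big\{1,\frac H{3m^{2/3}}\Big\}\ge\frac{m^{5/6}}{288}.
\]

2. Let $H=\lceil\sqrt m\,\rceil$. Then $H\le2\sqrt m$, and $H\le N$ because $m\le|E|\le\binom{N+1}2+\binom N2=N^2$. At least $m/2$ elements of $E$ have the same $x$-degree, and they form rows of distinct lengths. Thus
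\[
\sum_{i\le H}e_i\ge\min\Big\{\frac m2,\binom{H+1}2\Big\}=\frac m2 .
\]
If $k\le H$, then $\sum_{i\le H}g_i=|G|\ge m$. Otherwise $g_{\lceil H/4\rceil}\ge H/4$ by Lemma \ref{rows}.2. In both cases, $\sum_{i\le H}g_i\ge m/16$. It follows that $\Gamma\ge\min\{e_1,g_1\}\ge m/(16H)\ge\sqrt m/32$. Finally, by Chebyshev's sum inequality,
\[
\Gamma\ge\frac1{t+1}\sum_{i\le H}e_ig_i\ge\frac1{(t+1)H}\Big(\sum_{i\le H}e_i\Big)\Big(\sum_{i\le H}g_i\Big)\ge\frac{m^{3/2}}{64(t+1)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{four}
There is an absolute constant $C$ with the following property. Let $n=4$, and suppose that the lex-ideal in $\HH_h$ is generated in degrees at most $D$, where $D\ge1$. Then $\ell(I,I\lex)\le C\sqrt D$ for all $I\in\HH_h$, and $\rad\HH_h\le C\sqrt D$.
\end{theorem}

\begin{proof}
Replace $I$ by $\ini(I)$ and apply rounds repeatedly. Fix $t\le D$, and let $b\ge0$ be the least integer with $s_b\ge h(t)$. We claim that, after $O(\sqrt{t+1})$ rounds, the ideal contains every monomial of degree $t$ with $x$-degree larger than $b$, and none with $x$-degree smaller than $b$. We evaluate $m$ just before the last compression of each round. If $m>0$ and $m'$ is the next value, then $m'\le m-\Gamma$.

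First let $a=b+1$. If $a\ge t$, then $E^a$ is empty. Otherwise $|G|-|E|\ge s_a-s_b=\binom{N+2}2$ by \eqref{difference}, and Proposition \ref{speed}.1 applies as long as $E\ne\emptyset$. By concavity,
\[
m^{1/6}-(m')^{1/6}\ge\frac\Gamma{6m^{5/6}}\ge\frac1{1728}.
\]
Since $m\le(t+1)^3$ at the start, $E^{b+1}$ is empty after $O(\sqrt{t+1})$ rounds, and it remains so.

From then on, Proposition \ref{speed}.2 applies to $a=b$ and, if $b>0$, to $a=b-1$. As long as $m'>0$, its two inequalities give
\[
(m')^{-1/2}-m^{-1/2}\ge\frac\Gamma{2m^{3/2}}\ge\frac1{128(t+1)},\qquad
m^{1/2}-(m')^{1/2}\ge\frac\Gamma{2m^{1/2}}\ge\frac1{64}.
\]
By the first estimate, $m\le t+1$ after $O(\sqrt{t+1})$ rounds. By the second, $m=0$ after $O(\sqrt{t+1})$ further rounds. In view of \eqref{difference} and of the choice of $b$, this means that $E^b=\emptyset$ and, if $b>0$, that $G^{b-1}=\emptyset$. The claim is proved.

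A round acts on all degrees at once, and no compression destroys the property in the claim. So, after $O(\sqrt D)$ rounds, this property holds for all $t\le D$. We now make the ideal strongly stable by Lemma \ref{stabilize}.2 and take its $\{y,z,w\}$-compression. The resulting ideal agrees with $I\lex$ in degrees at most $D$; it therefore contains $I\lex$, and so it is equal to it. We have used $O(\sqrt D)$ compressions, each of them covered by Lemma \ref{twovar} or Proposition \ref{threevar}. The bound on the radius follows from Lemma \ref{chains}.1.
\end{proof}

\section{Unbounded radius}

We now turn to lower bounds, and $n$ is again arbitrary. We consider Hilbert functions $h$ for which the ideals $I\in\HH_h$ satisfy
\begin{equation}\label{quadrics}
\dim_KI_2=2\qquad\text{and}\qquad\dim_KI_3=2n-1.
\end{equation}
Two quadrics spanning $I_2$ then have a linear syzygy, so they are not coprime. Hence $I_2=fV$, where $f$ is a linear form and $V\subseteq R_1$ has dimension $2$. Being a greatest common divisor, $f$ is unique up to a scalar, and $V$ is unique.

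\begin{definition}
For $I$ as above, let $\lambda(I)=\inf\{t:I_t\not\subseteq(f)\}$ be the initial degree of the restriction of $I$ to the hyperplane $f=0$.
\end{definition}

This degree may increase under specialization. The point of the next result is that it cannot increase by more than one.

\begin{proposition}\label{jump}
Assume \eqref{quadrics}. If $I$ and $J$ lie on the same irreducible component of $\HH_h$, then $\lambda(J)\le\lambda(I)+1$. Consequently, $\lambda(J)\le\lambda(I)+\ell(I,J)$ for all $I,J\in\HH_h$.
\end{proposition}

\begin{proof}
Let $\HH'$ be the closed subset of $\HH_h\times\Gr(1,R_1)\times\Gr(2,R_1)$ formed by the triples $(Q,Kf,V)$ with $Q_2=fV$, endowed with the reduced structure. The projection $\HH'\to\HH_h$ is proper and bijective, hence a homeomorphism, and we may argue on $\HH'$. Let $C$ be a component containing $I$ and $J$. We may assume that $t=\lambda(I)$ is finite.

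The set $U=\{\lambda\le t\}$ is open, because it is the locus where the map of vector bundles $Q_t\to R_t/fR_{t-1}$ is not zero. Since $fV\subseteq Q$, multiplication defines a second map of vector bundles on $\HH'$,
\[
\varphi\colon R_t/fR_{t-1}\longrightarrow\Hom_K(V,R_{t+1}/Q_{t+1}).
\]
Let $Z$ be the closed set where $\varphi$ is not injective. The image of $Q_t$ lies in the kernel of $\varphi$, so $U\subseteq Z$. As $U\cap C$ contains $I$, it is dense in $C$, and therefore $C\subseteq Z$.

In particular, at the point $(J,Kf,V)$ there is a form $g\in R_t\setminus(f)$ with $gV\subseteq J$. Choose $v\in V\setminus Kf$. Then $gv\in J_{t+1}\setminus(f)$, that is, $\lambda(J)\le t+1$. The last assertion follows by applying this along a chain of components.
\end{proof}

It remains to find an ideal on which $\lambda$ is much smaller than on its lex-ideal.

\begin{theorem}\label{main}
Let $n\ge4$ and $d\ge4$, and let $j=j(n,d)$ be the least non-negative integer such that
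\[
\binom{j+n-2}{n-2}>\binom{d+j+n-4}{n-3}.
\]
Let $I$ be either $(X_1^2,X_1X_2,X_2^d)$ or $(X_1^2,X_1X_2,X_2^d)+\mm^{d+j}$, and let $h$ be the Hilbert function of $R/I$. Then
\[
\ell(I,I\lex)\ge j\qquad\text{and}\qquad\rad\HH_h\ge\lfloor j/2\rfloor .
\]
For fixed $n$ and $d\to\infty$, one has $j\sim\big((n-2)\,d^{\,n-3}\big)^{1/(n-2)}$.
\end{theorem}

\begin{proof}
The integer $j$ exists, because the left-hand side has the larger degree as a polynomial in $j$. Condition \eqref{quadrics} holds since $d\ge4$. Both $I$ and $I\lex$ have quadratic part $X_1\langle X_1,X_2\rangle$, and $\lambda(I)=d$.

The monomials divisible by $X_1$ are the largest ones in each degree. Hence $(I\lex)_t\not\subseteq(X_1)$ if and only if $h(t)<\dim_K(R/(X_1))_t=\binom{t+n-2}{n-2}$. The monomials outside $(X_1^2,X_1X_2,X_2^d)$ are those of $K[X_2,\dots,X_n]$ not divisible by $X_2^d$, together with those of $X_1K[X_3,\dots,X_n]$. For $t<d$ there are at least $\binom{t+n-2}{n-2}$ of them in degree $t$, and for $t\ge d$ there are exactly
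\[
\binom{t+n-2}{n-2}-\binom{t-d+n-2}{n-2}+\binom{t+n-4}{n-3}.
\]
Thus $\lambda(I\lex)=d+j$, for both choices of $I$. The two inequalities now follow from Proposition \ref{jump} and Lemma \ref{chains}.2.

Finally, fix $c>0$ and let $i=\lfloor c\,d^{(n-3)/(n-2)}\rfloor$. Then $\binom{i+n-2}{n-2}\sim c^{n-2}d^{n-3}/(n-2)!$, whereas $\binom{d+i'+n-4}{n-3}\sim d^{n-3}/(n-3)!$ uniformly for $0\le i'\le i$. For large $d$, we therefore have $j>i$ if $c^{n-2}<n-2$, and $j\le i$ if $c^{n-2}>n-2$.
\end{proof}

Let $\rho_n(D)$ be the largest radius of a standard graded Hilbert scheme of $R$ whose lex-ideal is generated in degrees at most $D$.

\begin{corollary}\label{growth}
For fixed $n\ge4$ and $D\to\infty$,
\[
\rho_n(D)\ge\Big(\frac12-o(1)\Big)\big((n-2)\,D^{n-3}\big)^{1/(n-2)}.
\]
Moreover, $\rho_4(D)=\Theta(\sqrt D)$.
\end{corollary}

\begin{proof}
Let $d$ be the largest integer with $d+j(n,d)\le D$. Since $j(n,d)=o(d)$, we have $d\sim D$. The second ideal of Theorem \ref{main} contains $\mm^D$, so its lex-ideal is generated in degrees at most $D$, and the lower bound follows. The upper bound for $n=4$ is Theorem \ref{four}.
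\end{proof}

By a {\it Hilbert function stratum} of a Hilbert scheme of points of $\PP^n$ we mean a non-empty locally closed subset formed by all the subschemes with a given Hilbert function, with its reduced structure.

\begin{corollary}\label{tfae}
For a positive integer $n$, the following are equivalent:

\medskip
{\bf (i)} $n\le3$;

\smallskip
{\bf (ii)} the standard graded Hilbert schemes of $K[X_1,\dots,X_n]$ have bounded radius;

\smallskip
{\bf (iii)} those which parametrize Artinian quotients have bounded radius;

\smallskip
{\bf (iv)} the Hilbert function strata of the Hilbert schemes of points of $\PP^n$ have bounded radius.
\end{corollary}

\begin{proof}
Theorem \ref{three} gives (i) $\Rightarrow$ (ii), the implication (ii) $\Rightarrow$ (iii) is trivial, and Theorem \ref{main} gives (iii) $\Rightarrow$ (i). To deal with (iv), let $S=R[X_{n+1}]$. Let $\ZZ$ be the stratum with Hilbert function $g$, and let $h$ be the first difference of $g$.

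(i) $\Rightarrow$ (iv). The assignment $J\mapsto JS$ defines a morphism $(\HH_h)_{\mathrm{red}}\to\ZZ$. Let $Q\subseteq S$ be the saturated ideal of a point of $\ZZ$. After a change of coordinates, $X_{n+1}$ is regular on $S/Q$. Rescaling $X_{n+1}$ then degenerates $Q$ to $JS$, where $J\in\HH_h$ is the image of $Q$ in $R=S/(X_{n+1})$. The components of $\ZZ$ are preserved by $\GL_{n+1}(K)$ and are closed in $\ZZ$, so the given point and $JS$ lie on a common component. By Theorem \ref{three}, every point of $\ZZ$ is joined to $J\lex S$ by a chain of at most six components. Since $J\lex$ depends only on $h$, we get $\rad\ZZ\le6$.

(iv) $\Rightarrow$ (i). Suppose that $n\ge4$. Let $I\subseteq R$ be the Artinian ideal of Theorem \ref{main}, and let $\ZZ$ be the stratum which contains $IS$ and $I\lex S$. On $\ZZ$ the maps which evaluate forms of degree $t$ have constant rank, so taking saturated ideals defines a morphism from $\ZZ$ to the standard graded Hilbert scheme $\HH_g$ of $S$. The latter satisfies \eqref{quadrics}, with $n+1$ in place of $n$. Since $\lambda(IS)=d$ and $\lambda(I\lex S)=d+j(n,d)$, Proposition \ref{jump} and Lemma \ref{chains}.2 yield $\rad\ZZ\ge\lfloor j(n,d)/2\rfloor$, which tends to infinity with $d$.
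\end{proof}

\begin{remark}
{\bf (a)} For $n=4$, the integer $j$ is the least one with $\binom{j+1}2\ge d$, and the first ideal of Theorem \ref{main} defines an arithmetically Cohen-Macaulay curve of degree $d+1$ in $\PP^3$. Its Hilbert scheme has radius at most $2$ by Reeves' bound, while its standard graded Hilbert scheme has radius at least $3$ as soon as $d\ge16$.\\
{\bf (b)} A flat family of graded quotients over an irreducible base stays in one component. Thus any sequence of such deformations from the ideal $I$ of Theorem \ref{main} to $I\lex$, and in particular those of \cite{Pa} and \cite{PeSt}, has at least $j(n,d)$ steps.\\
{\bf (c)} We do not know whether the exponent $(n-3)/(n-2)$ in Corollary \ref{growth} is optimal for $n\ge5$, nor whether the constants in Theorem \ref{three} can be lowered.
\end{remark}

\end{document}
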